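\documentclass[10pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\Sym}{\textup{Sym}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\numberwithin{table}{section}

\begin{document}

\title[]{On strongly incidence-transitive codes for the symplectic groups $\Sp_{2n}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strongly incidence-transitive codes in Johnson graphs that admit $\Sp_{2n}(2)$ in one of its $2$-transitive actions on quadratic forms. This is the case that was left open in the programme of Liebler and Praeger on neighbour-transitive codes of minimum distance at least $3$. The proof rests on tight sets and $m$-ovoids of $W(2n-1,2)$, and it does not use the classification of finite simple groups.
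\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Highly symmetric codes in Johnson graphs include many of the best known designs, among them the Witt designs and the classical unitals. The vertices of the Johnson graph $J(v,k)$ are the $k$-subsets of a $v$-set $\Omega$, and two of them are adjacent when they share $k-1$ elements. A {\it code} $\Gamma$ is a set of at least two vertices, and its {\it minimum distance} $\delta(\Gamma)$ is the least distance between two codewords. Its {\it neighbours} are the vertices outside $\Gamma$ that are adjacent to a codeword. The code is {\it $Y$-neighbour-transitive} if $Y$ is a group of graph automorphisms that has both $\Gamma$ and the set of neighbours as orbits. For $G\le\Sym(\Omega)$, the code is {\it $G$-strongly incidence-transitive} if it is a $G$-orbit and the stabilizer of a codeword $\Delta$ is transitive on $\Delta\times(\Omega\setminus\Delta)$.

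The classification of these codes was begun by Liebler and Praeger \cite{LP}, following work of Godsil and Praeger \cite{GP} on completely transitive codes. They showed that a $G$-neighbour-transitive code with $G\le\Sym(\Omega)$ and $\delta(\Gamma)\ge3$ is $G$-strongly incidence-transitive. They also analysed the intransitive and imprimitive groups, and proved that a primitive group of this kind is $2$-transitive. The $2$-transitive groups of Lie rank one are handled in \cite{LP}, the linear and affine groups in \cite{LP} and \cite{Durante}, and the sporadic actions in \cite{NP}. One family remained, namely $\Sp_{2n}(2)$ acting on $2^{n-1}(2^n\pm1)$ quadratic forms. For this family Bamberg, Devillers, Ioppolo and Praeger \cite{BDIP} classified the codes whose codeword stabilizer lies in a geometric maximal subgroup, and they found two infinite families; see also the thesis \cite{Ioppolo}. As far as we know, the case of a non-geometric stabilizer has been open since then.

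In this paper we settle the symplectic case. The stabilizer of a codeword has two orbits on the quadratic forms of a given type, so the problem resembles the one solved by Feng and Xiang \cite{FX}, who classified the groups with two orbits on the points of a classical polar space. Their starting point is that two such orbits are tight sets or $m$-ovoids in the sense of \cite{BKLP}, which imposes strong numerical conditions. We carry this principle over from points to quadratic forms. Our results are Theorems \ref{thm_main} and \ref{thm_codes} below.

Let $V$ be a vector space of dimension $2n$ over $\F_2$ with a nondegenerate alternating form $B$, and set $G=\Sp(V)$. Let $\cQ$ be the set of quadratic forms that polarize to $B$. For $\epsilon=\pm1$, let $\cQ^\epsilon$ be the set of those of type $\epsilon$. For $\phi\in\cQ$ and $a\in V$, we write $\phi+a$ for the form $x\mapsto\phi(x)+B(a,x)$.

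\begin{thm}\label{thm_main}
Suppose that $n\ge2$, and let $\{\Delta,\Delta'\}$ be a partition of $\cQ^\epsilon$ into two nonempty parts. Let $H$ be the stabilizer of this partition in $G$, let $H_0$ be the stabilizer of $\Delta$, and set
\[
 D=\{a\in V\mid \phi+a\in\Delta'\textup{ for some }\phi\in\Delta\}.
\]
Then the following are equivalent.
\begin{enumerate}
\item[(a)] $H_0$ is transitive on $\Delta\times\Delta'$.
\item[(b)] $H$ is transitive on $D$.
\item[(c)] After interchanging $\Delta$ and $\Delta'$ if necessary, one of the following holds:
\begin{enumerate}
\item[(S0)] $|\Delta|=1$;
\item[(S1)] $\Delta=\{\phi\in\cQ^\epsilon\mid \phi|_U\textup{ has type }+1\}$, where $U$ is a nondegenerate subspace of dimension $2d$ with $1\le d\le n-1$;
\item[(S2)] $\Delta=\{\phi\in\cQ^\epsilon\mid \phi|_U=0\}$, where $U$ is a totally isotropic subspace of dimension $d$ with $1\le d\le n$ and $(d,\epsilon)\ne(n,-1)$;
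\item[(S3)] $(n,\epsilon)=(4,+1)$, $V$ is the space of even subsets of $\{1,\ldots,10\}$ modulo complementation, and $\Delta$ consists of the ten forms $x\mapsto\frac12|x|+|x\cap\{j\}|\pmod 2$, $1\le j\le10$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{table}[h]
\centering\caption{The partitions in Theorem \ref{thm_main}}\label{tab_main}
\begin{tabular}{|ccc|}\hline
Case & $|\Delta|$ & $|\Delta'|$\\ \hline
(S0) & $1$ & $2^{n-1}(2^n+\epsilon)-1$\\
(S1) & $2^{n-2}(2^d+1)(2^{n-d}+\epsilon)$ & $2^{n-2}(2^d-1)(2^{n-d}-\epsilon)$\\
(S2) & $2^{n-1}(2^{n-d}+\epsilon)$ & $2^{n-1}(2^n-2^{n-d})$\\
(S3) & $10$ & $126$\\ \hline
\end{tabular}
\end{table}

\begin{remark}
We claim no novelty for the examples. The families (S1) and (S2) are those of \cite{BDIP}, and we believe that (S3) goes back to \cite{Ioppolo}. What is new is that the list is complete with no assumption on the stabilizer, and that this already follows from the weaker hypothesis (b). In case (S3), the nonzero vectors outside $D$ form the $3$-tight set of $W(7,2)$ that is listed for the group $A_{10}$ in \cite[Table~1.6]{FX}.
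\end{remark}

When $v=2k$, complementation is an automorphism of $J(v,k)$, which we denote by $\iota$. Hypothesis (b) allows us to include it.

\begin{thm}\label{thm_codes}
Suppose that $n\ge3$, $\Omega=\cQ^\epsilon$ and $v=|\Omega|$. Let $\Gamma$ be a code in $J(v,k)$ with $2\le k\le v-2$.
\begin{enumerate}
\item[(1)] $\Gamma$ is $G$-strongly incidence-transitive if and only if it is the $G$-orbit of one of the sets $\Delta$, $\Delta'$ in (S1), (S2) or (S3).
\item[(2)] Let $Y=G$, or let $v=2k$ and $Y=G\times\la\iota\ra$. If $\Gamma$ is $Y$-neighbour-transitive and $\delta(\Gamma)\ge3$, then $\Gamma$ is one of the codes in (1).
\item[(3)] The two codes that arise from (S3) have $13056$ codewords and minimum distance $6$.
\end{enumerate}
\end{thm}

Theorem \ref{thm_codes} supplies the last case needed in \cite{LP,NP,Durante} for the strongly incidence-transitive codes with a primitive group. We say nothing about neighbour-transitive codes of minimum distance at most $2$ that are not strongly incidence-transitive.

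We add a few words about the proof. Any two forms of the same type are interchanged by a transvection, and it follows that every nonzero vector outside $D$ is the centre of a transvection in $H_0$. Such vectors exist, because the two parts $\Delta$ and $\Delta'$ give an invariant eigenvector of the point graph of $W(2n-1,2)$. In the main case these vectors form a single orbit $T$. Then $H$ has two orbits on points, so $T$ is a tight set or an $m$-ovoid. In \cite{FX} the resulting numerical conditions are combined with Aschbacher's theorem and the classification of finite simple groups. Here they lead to a quadratic equation for the parameter of $T$, and its two roots give (S0) and (S3). This last step could also be done with McLaughlin's classification \cite{McL} of the irreducible groups generated by transvections over $\F_2$. We use neither that classification nor the main theorems of \cite{FX}. The only results that we quote are Witt's theorem and standard facts about strongly regular graphs.

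The sections are arranged in the following way. Section \ref{sec_pre} relates the orbits on forms to the orbits on points and verifies the examples. The proof that (b) implies (c) occupies Sections \ref{sec_geo} and \ref{sec_rem}, the first for the geometric cases and the second for the remaining case. Theorem \ref{thm_codes} is deduced in Section \ref{sec_codes}.

\section{Preliminaries}\label{sec_pre}

\subsection{Notation and basic definitions}\label{subsec_basic}

We keep the notation $V$, $B$, $G$ and $\cQ$ of the introduction. The nonzero vectors of $V$ are the points of the polar space $W(2n-1,2)$, and we refer to them as {\it points}. The characteristic function of a set $T$ is denoted by $\one_T$.
\medskip

\noindent\textbf{Quadratic forms and transvections}\medskip

The group $G$ acts on $\cQ$ by $\phi^g(x)=\phi(xg^{-1})$. The additive group of $V$ acts regularly on $\cQ$ by $\phi\mapsto\phi+a$, and we have $(\phi+a)^g=\phi^g+ag$. We call $a$ the {\it difference} of $\phi$ and $\phi+a$. Set $e_\phi(x)=(-1)^{\phi(x)}$. The type $\epsilon$ of $\phi$ is determined by $\sum_xe_\phi(x)=\epsilon2^n$, and $|\cQ^\epsilon|=2^{n-1}(2^n+\epsilon)$. For a point $a$, the transvection with centre $a$ is $t_a:x\mapsto x+B(x,a)a$. The next lemma is standard, cf.\ \cite[Section~7.7]{DM}.

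\begin{lemma}\label{lem_tv}
Let $n\ge1$, let $\phi\in\cQ^\epsilon$, and let $a$ be a point. If $\phi(a)=0$, then $\phi+a$ has type $\epsilon$ and $\phi^{t_a}=\phi+a$. If $\phi(a)=1$, then $\phi+a$ has type $-\epsilon$ and $\phi^{t_a}=\phi$. In particular, two distinct forms of the same type are interchanged by the transvection whose centre is their difference.
\end{lemma}
\begin{proof}
We have $\phi(x)+B(a,x)=\phi(x+a)+\phi(a)$, and so
\begin{equation}\label{eqn_four}
 \sum_{x\in V}e_\phi(x)(-1)^{B(a,x)}=\epsilon2^ne_\phi(a).
\end{equation}
This gives the type of $\phi+a$. The other claims follow from $\phi(xt_a)=\phi(x)+(\phi(a)+1)B(x,a)$.
\end{proof}

We use Witt's theorem in the following form: an injective linear map from a subspace of $V$ to $V$ that preserves $\phi\in\cQ$ extends to an element of the stabilizer $G_\phi$, cf.\ \cite[Theorem~7.4]{Taylor}.
\medskip

\noindent\textbf{Intriguing sets}\medskip

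For a nonempty set $T$ of points and $x\in V$, let $\kappa_T(x)$ be the number of $b\in T$ with $B(x,b)=1$. Suppose that there are a sign $\eta=\pm1$ and a positive integer $i$ such that
\begin{equation}\label{eqn_intr}
 |T|=i(2^n-\eta),\qquad \kappa_T(x)=2^{n-1}\bigl(i-\eta\one_T(x)\bigr)\quad\textup{for all }x\ne0.
\end{equation}
Then $T$ is called an {\it $i$-tight set} if $\eta=1$ and an {\it $i$-ovoid} if $\eta=-1$. These are the definitions of \cite{BKLP} for $W(2n-1,2)$, rewritten in terms of non-perpendicular points.
\medskip

\noindent\textbf{Strongly regular graphs}\medskip

The parameters $(\tau,\kappa,\lambda,\mu)$ of a strongly regular graph satisfy
\begin{equation}\label{eqn_srg}
 \kappa(\kappa-\lambda-1)=(\tau-\kappa-1)\mu .
\end{equation}
The roots of $X^2-(\lambda-\mu)X-(\kappa-\mu)$ are integers unless $\lambda=\mu-1$, cf.\ \cite[Chapter~1]{BVM}. By \cite{Connor}, a strongly regular graph with parameters $(45,16,8,4)$ is isomorphic to the triangular graph $J(10,2)$.

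\subsection{Orbits on forms and orbits on points}\label{subsec_orb}

The first part of the next lemma is known, cf.\ \cite{Inglis}. The second part is the principle on which \cite{FX} is built.

\begin{lemma}\label{lem_orb}
Let $K$ be a subgroup of $G$, and let $r^\epsilon$ be the number of its orbits on $\cQ^\epsilon$.
\begin{enumerate}
\item[(1)] $K$ has exactly $r^{+1}+r^{-1}-1$ orbits on points.
\item[(2)] If $K$ has exactly two orbits on points and $T$ is one of them, then $T$ satisfies \eqref{eqn_intr} for some sign $\eta$ and some positive integer $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $4^n$ functions $e_\phi$ are pairwise orthogonal, so they form a basis of the space of real functions on $V$. This basis is permuted by $G$. Hence the space of $K$-invariant functions has dimension $r^{+1}+r^{-1}$. Its dimension is also the number of $K$-orbits on $V$, and (1) follows.

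Define $\hat f(a)=\sum_xf(x)(-1)^{B(a,x)}$. The map $f\mapsto\hat f$ commutes with $G$. By \eqref{eqn_four} its eigenvalues are $\pm2^n$, and the eigenspace $E^\epsilon$ for $\epsilon2^n$ is spanned by the $e_\phi$ with $\phi\in\cQ^\epsilon$. The $G$-invariant function $1+\epsilon2^n\one_{\{0\}}$ lies in $E^\epsilon$.

In the situation of (2) we have $r^{+1}+r^{-1}=3$, so there is a sign $\eta$ with $r^{-\eta}=1$. The $K$-invariant functions in $E^{-\eta}$ are then the multiples of $1-\eta2^n\one_{\{0\}}$. The function $\hat\one_T-\eta2^n\one_T$ is $K$-invariant and lies in $E^{-\eta}$. Thus there is a real number $i$ with
\[
 \hat\one_T-\eta2^n\one_T=-\eta i\,\bigl(1-\eta2^n\one_{\{0\}}\bigr).
\]
Evaluation at a point shows that $i$ is an integer. Evaluation at $0$ gives $|T|=i(2^n-\eta)$, so $i>0$. The formula for $\kappa_T$ now follows from $\hat\one_T(x)=|T|-2\kappa_T(x)$.
\end{proof}

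\subsection{The fully deleted module of $S_{10}$}\label{subsec_S10}

Let $V_{10}$ be the space of even subsets of $I=\{1,\ldots,10\}$, with symmetric difference as addition, taken modulo $\{\emptyset,I\}$. It has dimension $8$, and $B(x,y)=|x\cap y|\pmod2$ is a nondegenerate alternating form on it. The transposition $(j\,l)$ acts on $V_{10}$ as the transvection with centre $\{j,l\}$. We write $T_{10}$ for the set of $45$ points represented by $2$-subsets.

For an odd subset $S$ of $I$, set
\[
 \phi_S(x)=\tfrac12|x|+|x\cap S|\pmod 2 .
\]
This value does not change when $x$ is replaced by $I\setminus x$, and $\phi_S$ is a quadratic form that polarizes to $B$. For a point $a$, the form $\phi_S+a$ belongs to the symmetric difference of $S$ and $a$. Therefore the forms in $\cQ$ correspond bijectively to the odd subsets of $I$ modulo complementation.

The group $S_{10}$ has three orbits on $\cQ$. They are given by $|S|=1$, $3$ and $5$, and they have sizes $10$, $120$ and $126$. Since $|\cQ^{-1}|=120$, the second orbit is $\cQ^{-1}$. The other two orbits are the sets $\Delta$ and $\Delta'$ of (S3).

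\subsection{The examples}\label{subsec_ex}

\begin{proposition}\label{prop_ex}
In each of the cases (S0)--(S3), the sizes of $\Delta$ and $\Delta'$ are as in Table \ref{tab_main}, and $H_0$ is transitive on $\Delta\times\Delta'$.
\end{proposition}
\begin{proof}
(S0) Let $\Delta=\{\phi\}$. By Lemma \ref{lem_tv}, $\Delta'$ consists of the forms $\phi+a$ with $a\ne0$ and $\phi(a)=0$. Witt's theorem shows that $G_\phi$ is transitive on these vectors $a$.

(S1) A form in $\cQ$ is the orthogonal sum of its restrictions to $U$ and $U^\perp$, and its type is the product of their types. This gives the sizes. Let $W$ be $U$ or $U^\perp$. By Lemma \ref{lem_tv}, $\Sp(W)$ is transitive on the forms of either type on $W$. By Witt's theorem, the stabilizer of such a form $\psi$ is transitive on the vectors $a\in W$ with $\psi(a)=1$, and hence on the forms of the other type. A form in $\Delta$ and a form in $\Delta'$ have different types on $U$ and also on $U^\perp$. It follows that $\Sp(U)\times\Sp(U^\perp)$ is transitive on $\Delta\times\Delta'$.

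(S2) Suppose that $\phi\in\cQ$ vanishes on $U$. Then $e_\phi$ sums to zero on each coset of $U$ outside $U^\perp$, so $\phi$ induces a form of the same type on $U^\perp/U$. Each form on $U^\perp/U$ that polarizes to the induced alternating form arises from exactly $2^d$ forms $\phi$. This gives the sizes.

Two distinct forms in $\Delta$ have their difference $a$ in $U^\perp$, and $t_a$ stabilizes $U$. So the stabilizer of $U$ is transitive on $\Delta$. Fix $\phi\in\Delta$. Then $\Delta'$ consists of the forms $\phi+a$ with $\phi(a)=0$ and $a\notin U^\perp$. Given two such vectors $a$ and $a'$, choose an invertible linear map $g$ of $U$ with $B(ug,a')=B(u,a)$ for all $u\in U$, and extend it to $U\oplus\la a\ra$ by $ag=a'$. This map preserves $\phi$, so it extends to an element of $G_\phi$. That element stabilizes $U$ and sends $\phi+a$ to $\phi+a'$.

(S3) The group $S_{10}$ is transitive on $\Delta$. The stabilizer $S_9$ of $\phi_{\{1\}}$ is transitive on the $5$-subsets that contain $1$, and hence on $\Delta'$.
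\end{proof}

Thus (c) implies (a) in Theorem \ref{thm_main}. It is clear that (a) implies (b).

\section{Proof of Theorem \ref{thm_main}: the geometric cases}\label{sec_geo}

In this section and the next we assume (b). The set $D$ is nonempty, it does not contain $0$, and it does not change when $\Delta$ and $\Delta'$ are interchanged. We define
\[
 T=V\setminus(D\cup\{0\}),\qquad N=\la t_a\mid a\in T\ra .
\]
Both $D$ and $T$ are $H$-invariant. By the definition of $D$, two forms in $\cQ^\epsilon$ lie in the same part whenever their difference is not in $D$.

\begin{lemma}\label{lem_T}
The set $T$ is nonempty, and $N\le H_0$.
\end{lemma}
\begin{proof}
Take $a\in T$ and $\phi\in\Delta$. The form $\phi^{t_a}$ lies in $\cQ^\epsilon$, and it is $\phi$ or $\phi+a$ by Lemma \ref{lem_tv}. As $a\notin D$, it lies in $\Delta$. Hence $N\le H_0$.

Suppose that $T$ is empty. Then $H$ is transitive on the $4^n-1$ points. This number is odd and $[H:H_0]\le2$, so $H_0$ is transitive on points as well. By Lemma \ref{lem_orb}(1), $H_0$ is then transitive on $\cQ^\epsilon$. This is impossible, since $H_0$ stabilizes $\Delta$.
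\end{proof}

\begin{lemma}\label{lem_nd}
If $D=V\setminus(U\cup U^\perp)$ for a nondegenerate subspace $U$ with $0\ne U\ne V$, then (S1) holds.
\end{lemma}
\begin{proof}
Let $\phi,\psi\in\cQ^\epsilon$ have the same type on $U$. Let $\chi\in\cQ$ be the form that agrees with $\psi$ on $U$ and with $\phi$ on $U^\perp$, so that $\chi\in\cQ^\epsilon$. The difference of $\phi$ and $\chi$ is in $U$, and the difference of $\chi$ and $\psi$ is in $U^\perp$. Neither is in $D$, so $\phi$ and $\psi$ lie in the same part. Since both parts are nonempty, they are the two sets of forms with a prescribed type on $U$.
\end{proof}

\begin{proposition}\label{prop_red}
If $H$ is reducible on $V$, then (S1) or (S2) holds.
\end{proposition}
\begin{proof}
Let $U$ be a minimal nonzero $H$-invariant subspace. Then $U\cap U^\perp$ is $0$ or $U$, so $U$ is nondegenerate or totally isotropic. Take $a\notin U\cup U^\perp$. There is a vector $u\in U$ with $B(u,a)=1$, and $ut_a=u+a\notin U$. Thus $t_a\notin H$, and $a\in D$ by Lemma \ref{lem_T}. The set $V\setminus(U\cup U^\perp)$ is $H$-invariant, and it is nonempty because $V$ is not a union of two proper subspaces. As $D$ is a single orbit, we get
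\[
 D=V\setminus(U\cup U^\perp).
\]
If $U$ is nondegenerate, then Lemma \ref{lem_nd} applies.

Suppose that $U$ is totally isotropic of dimension $d$, so that $D=V\setminus U^\perp$. The restriction of any $\phi\in\cQ$ to $U$ is linear, and this gives an $H$-equivariant map from $\cQ^\epsilon$ to the dual space $U^*$. Two forms with the same image have their difference in $U^\perp$. So each fibre of this map is contained in one part. The group $H$ is transitive on $V\setminus U^\perp$, and hence on the $2^d-1$ nonzero elements of $V/U^\perp\cong U^*$. The same holds for $H_0$, because $2^d-1$ is odd. Therefore all forms with nonzero restriction to $U$ lie in one part, and the other part is $\{\phi\in\cQ^\epsilon\mid\phi|_U=0\}$. A form of type $-1$ does not vanish on an $n$-dimensional subspace, so $(d,\epsilon)\ne(n,-1)$. This is (S2).
\end{proof}

Let $\Sigma$ be the graph with vertex set $T$ in which $a$ and $b$ are adjacent when $B(a,b)=1$. If $H$ is irreducible, then $T$ spans $V$ by Lemma \ref{lem_T}.

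\begin{proposition}\label{prop_imp}
If $H$ is irreducible on $V$ and $\Sigma$ is disconnected, then (S1) holds.
\end{proposition}
\begin{proof}
Let $V_1,\ldots,V_r$ be the subspaces spanned by the connected components of $\Sigma$, where $r\ge2$. They are pairwise perpendicular and they span $V$. Hence each $V_j$ is nondegenerate and $V=V_1\oplus\cdots\oplus V_r$. The group $H$ permutes the summands, so it preserves the number of nonzero components of a vector. This number is $1$ for the vectors in $T$, and by (b) it is constant on $D$. Each of the values $2,\ldots,r$ occurs for some vector, which must be in $D$. It follows that $r=2$ and $D=V\setminus(V_1\cup V_2)$. Since $V_2=V_1^\perp$, Lemma \ref{lem_nd} applies.
\end{proof}

\section{Proof of Theorem \ref{thm_main}: the remaining case}\label{sec_rem}

We now assume that $T$ spans $V$ and that $\Sigma$ is connected. The first lemma is familiar from Fischer's theory of $3$-transpositions \cite{Fischer}.

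\begin{lemma}\label{lem_conn}
If $a,b\in T$ are adjacent, then $a+b\in T$ and $at_bt_a=b$. The group $N$ is transitive on $T$, and $\Sigma$ has diameter at most $2$.
\end{lemma}
\begin{proof}
We have $at_b=a+b$ and $(a+b)t_a=b$. Since $N\le H$ preserves $T$ and $\Sigma$ is connected, all claims but the last follow. Suppose that $a,b,c,d$ is a shortest path of length $3$. Then $b+c\in T$ is adjacent to both $a$ and $d$, which is a contradiction.
\end{proof}

By Lemma \ref{lem_conn} and (b), the group $H$ has exactly two orbits on points, namely $T$ and $D$. Lemma \ref{lem_orb}(2) therefore shows that $T$ is a tight set or an ovoid in the sense of \eqref{eqn_intr}. We fix the corresponding $\eta$ and $i$, and we write $\kappa(x)$ for $\kappa_T(x)$.

Two distinct vertices $a,b$ of $\Sigma$ have $\frac12(\kappa(a)+\kappa(b)-\kappa(a+b))$ common neighbours. By \eqref{eqn_intr} this number equals
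\begin{equation}\label{eqn_common}
 \begin{cases}2^{n-2}(i-\eta)&\textup{if }a+b\in T,\\ 2^{n-2}(i-2\eta)&\textup{if }a+b\in D.\end{cases}
\end{equation}

\begin{lemma}\label{lem_bad}
The graph $\Sigma$ is not complete, and the sum of two distinct nonadjacent vertices is always in $D$.
\end{lemma}
\begin{proof}
Fix $b\in T$. Call a vertex $x\in T\cap b^\perp$ with $x\ne b$ {\it good} if $b+x\in T$, and {\it bad} otherwise. As $N$ is transitive on $T$, it suffices to show that there is a bad vertex and no good one.

Suppose that no vertex is bad. By Lemma \ref{lem_conn} the set $T\cup\{0\}$ is then closed under addition. It spans $V$, so $D$ is empty, which is false. Hence there is a bad vertex $z$. The vertices $b$ and $z$ have a common neighbour by Lemma \ref{lem_conn}, and \eqref{eqn_common} gives
\begin{equation}\label{eqn_ibig}
 i>2\eta .
\end{equation}

Suppose that there is also a good vertex $y$. For $c\in T\cap b^\perp$ the transvection $t_c$ fixes $b$ and preserves $T$, so it sends good vertices to good vertices and bad vertices to bad vertices. By Lemma \ref{lem_conn}, two adjacent vertices in $T\cap b^\perp$ are therefore both good or both bad. In particular, there is no $c\in T$ with
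\begin{equation}\label{eqn_c}
 B(c,b)=0,\qquad B(c,y)=B(c,z)=1 .
\end{equation}

We now count these vectors $c$ by means of \eqref{eqn_intr}. A check of the eight possible values of $(B(c,b),B(c,y),B(c,z))$ shows that the number of $c\in T$ that satisfy \eqref{eqn_c} is
\[
 \tfrac14\bigl(\kappa(y)+\kappa(z)+\kappa(b+y)+\kappa(b+z)-\kappa(b)-\kappa(y+z)-\kappa(b+y+z)\bigr).
\]
The vertex $b+y$ is good, so $z\ne b+y$ and the vectors $b,y,z$ are linearly independent. All seven arguments above are thus nonzero. We know that $b,y,z,b+y\in T$ and $b+z\notin T$. So the number equals
\[
 2^{n-3}\Bigl(i-\eta\bigl(2-\one_T(y+z)-\one_T(b+y+z)\bigr)\Bigr).
\]
As it is zero and $i>0$, we must have $\eta=1$ and $i\le2$. This contradicts \eqref{eqn_ibig}.
\end{proof}

\begin{lemma}\label{lem_par}
Either $i=2^{n-1}$, or $n=4$ and $\Sigma$ is strongly regular with parameters $(45,16,8,4)$.
\end{lemma}
\begin{proof}
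Set $m=2^{n-2}$. By \eqref{eqn_intr}, \eqref{eqn_common} and Lemmas \ref{lem_conn} and \ref{lem_bad}, the graph $\Sigma$ is strongly regular with parameters
\[
 \bigl(i(4m-\eta),\ 2m(i-\eta),\ m(i-\eta),\ m(i-2\eta)\bigr).
\]
After division by $m$, equation \eqref{eqn_srg} reads
\[
 2(i-\eta)\bigl(m(i-\eta)-1\bigr)=\bigl(i(2m-\eta)+2m\eta-1\bigr)(i-2\eta).
\]
The left side minus the right side is $\eta i^2-(2m\eta+3)i+6m$. Therefore
\[
 (\eta i-3)(i-2m)=0 .
\]

If $i\ne2m$, then $\eta=1$ and $i=3$, and the parameters are $(12m-3,4m,2m,m)$. Here $\lambda>\mu$, so the roots of $X^2-mX-3m$ are integers. Thus $(m+6)^2-36=s^2$ for some integer $s\ge0$. The two factors in $36=(m+6-s)(m+6+s)$ have the same parity, so they are $6,6$ or $2,18$. Since $m>0$, we get $m=4$. This means that $n=4$ and that the parameters are $(45,16,8,4)$.
\end{proof}

\begin{proposition}\label{prop_S0}
If $i=2^{n-1}$, then (S0) holds.
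\end{proposition}
\begin{proof}
Let $\phi_0:V\to\F_2$ be the characteristic function of $T$. We claim that
\begin{equation}\label{eqn_quad}
 \phi_0(x+a)=\phi_0(x)+\phi_0(a)+B(x,a)\quad\textup{for all }x\in V
\end{equation}
whenever $a\in T$. If $B(x,a)=1$, then $x+a=xt_a$, so $\phi_0(x+a)=\phi_0(x)$ as required. It remains to consider $x\in a^\perp$. By \eqref{eqn_intr} we have
\[
 |T\cap a^\perp|=|T|-\kappa(a)=2^{2n-2},
\]
which is the number of cosets of $\la a\ra$ in $a^\perp$. By Lemma \ref{lem_bad}, none of these cosets is contained in $T$. So each of them meets $T$ exactly once, and $\phi_0(x+a)=\phi_0(x)+1$. This proves the claim.

The vectors $a$ that satisfy \eqref{eqn_quad} form a subspace, and $T$ spans $V$. Hence $\phi_0\in\cQ$, and $\phi_0$ is fixed by $H$. If $\phi_0$ has type $-\epsilon$, then $\cQ^\epsilon=\{\phi_0+a\mid a\in T\}$ by Lemma \ref{lem_tv}. In that case $N$ is transitive on $\cQ^\epsilon$, contrary to $N\le H_0$.

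So $\phi_0$ has type $\epsilon$, and $\cQ^\epsilon\setminus\{\phi_0\}=\{\phi_0+a\mid a\in D\}$ is a single $H$-orbit. As $H$ fixes $\phi_0$, it stabilizes each part. It follows that one of the parts is $\{\phi_0\}$.
\end{proof}

\begin{proposition}\label{prop_S3}
If $i\ne2^{n-1}$, then (S3) holds.
\end{proposition}
\begin{proof}
By Lemma \ref{lem_par} and the uniqueness theorem quoted in Section \ref{subsec_basic}, we have $n=4$ and $\Sigma\cong J(10,2)$. Thus there is a bijection from $T$ to $T_{10}$ that preserves $B$. Since $T$ spans $V$, a sum of vectors in $T$ is zero if and only if it is perpendicular to every vector in $T$. The same is true of $T_{10}$ in $V_{10}$. So the bijection preserves linear relations in both directions, and it extends to an isometry from $V$ to $V_{10}$.

Under this isometry $N$ becomes the group generated by the transpositions, which is $S_{10}$. The parts $\Delta$ and $\Delta'$ are $N$-invariant by Lemma \ref{lem_T}. The orbits of $S_{10}$ were found in Section \ref{subsec_S10}, and they show that $\epsilon=+1$ and that the parts are the orbits of sizes $10$ and $126$.
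\end{proof}

We collect the cases. Under hypothesis (b), Propositions \ref{prop_red} and \ref{prop_imp} give (S1) or (S2) unless $H$ is irreducible and $\Sigma$ is connected. In that situation Propositions \ref{prop_S0} and \ref{prop_S3} give (S0) or (S3). So (b) implies (c), and Theorem \ref{thm_main} is proved.

\section{Proof of Theorem \ref{thm_codes}}\label{sec_codes}

Part (1) is the equivalence of (a) and (c) in Theorem \ref{thm_main}, with (S0) excluded by the condition $2\le k\le v-2$.

For part (2), take $\Delta\in\Gamma$ and set $\Delta'=\Omega\setminus\Delta$. Since $\delta(\Gamma)\ge3$, each vertex adjacent to $\Delta$ is a neighbour of $\Gamma$, and $\Delta$ is the only codeword adjacent to it. Hence the stabilizer $Y_\Delta$ is transitive on these vertices. They are the sets $(\Delta\setminus\{\phi\})\cup\{\psi\}$ with $\phi\in\Delta$ and $\psi\in\Delta'$, and we label such a vertex by the unordered pair $\{\phi,\psi\}$. An element of $Y_\Delta$ is either an element $g\in H_0$, or it is $g\iota$ with $g\in H\setminus H_0$. In both cases it acts on the labels as $g$ does. Therefore $H$ is transitive on $D$, and Theorem \ref{thm_main} applies.

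This proves (2) when $Y=G$. Suppose that $Y=G\times\la\iota\ra$, so that $|\Delta|=|\Delta'|$ and $\Gamma$ is the union of the $G$-orbits of $\Delta$ and $\Delta'$. By Table \ref{tab_main}, the two sizes agree only in (S1) with $\epsilon=-1$ and $n=2d$. In that case an element of $G$ that interchanges $U$ and $U^\perp$ sends $\Delta$ to $\Delta'$. So $\Gamma$ is the $G$-orbit of $\Delta$.

For part (3) we use the notation of Section \ref{subsec_S10}. By complementation it is enough to treat $\Delta=\{\phi_{\{1\}},\ldots,\phi_{\{10\}}\}$. Suppose that $g\in G$ and $|\Delta\cap\Delta^g|\ge5$. We claim that $g\in S_{10}$. After multiplying $g$ on both sides by elements of $S_{10}$, we may assume that it fixes $\phi_{\{1\}},\ldots,\phi_{\{5\}}$. Then $g$ fixes their differences, so it is the identity on the space $W$ of even subsets of $\{1,\ldots,5\}$. This space is nondegenerate, and $W^\perp$ is the space of even subsets of $\{6,\ldots,10\}$. The points of $W^\perp$ on which $\phi_{\{1\}}$ vanishes are the five $4$-subsets, and they span $W^\perp$. So $g$ is determined by the permutation that it induces on these five points. Every such permutation is induced by an element of $\Sym(\{6,\ldots,10\})$, and the claim follows.

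We deduce that $\delta(\Gamma)\ge6$ and that the stabilizer of $\Delta$ is $S_{10}$. Thus $|\Gamma|=|\Sp_8(2)|/10!=13056$. Finally, let $a=\{1,2,3,4\}$. By Lemma \ref{lem_tv}, $t_a$ fixes $\phi_{\{j\}}$ for $j\le4$, and it sends $\phi_{\{j\}}$ to $\phi_{a\cup\{j\}}\notin\Delta$ for $j\ge5$. So $\Delta^{t_a}$ is a codeword at distance $6$ from $\Delta$, and $\delta(\Gamma)=6$. \qed

\begin{thebibliography}{99}

\bibitem{BDIP} J. Bamberg, A. Devillers, M. Ioppolo and C. E. Praeger, Codes and designs in Johnson graphs from symplectic actions on quadratic forms, arXiv preprint, 2022.

\bibitem{BKLP} J. Bamberg, S. Kelly, M. Law and T. Penttila, Tight sets and $m$-ovoids of finite polar spaces, \emph{J. Combin. Theory Ser. A} 114 (2007), 1293--1314.

\bibitem{BVM} A. E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{Connor} W. S. Connor, The uniqueness of the triangular association scheme, \emph{Ann. Math. Statist.} 29 (1958), 262--266.

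\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{Durante} N. Durante, On sets with few intersection numbers in finite projective and affine spaces, \emph{Electron. J. Combin.} 21(4) (2014), Paper 4.13.

\bibitem{FX} T. Feng and Q. Xiang, On subgroups of finite classical groups with exactly two orbits on singular or isotropic points, arXiv preprint, 2023.

\bibitem{Fischer} B. Fischer, Finite groups generated by $3$-transpositions. I, \emph{Invent. Math.} 13 (1971), 232--246.

\bibitem{GP} C. D. Godsil and C. E. Praeger, Completely transitive designs, manuscript, 1997; arXiv preprint, 2014.

\bibitem{Inglis} N. F. J. Inglis, The embedding $O(2m,2^k)\le Sp(2m,2^k)$, \emph{Arch. Math.} 54 (1990), 327--330.

\bibitem{Ioppolo} M. Ioppolo, \emph{Codes in Johnson graphs associated with quadratic forms over $\F_2$}, PhD thesis, The University of Western Australia, 2020.

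\bibitem{LP} R. A. Liebler and C. E. Praeger, Neighbour-transitive codes in Johnson graphs, \emph{Des. Codes Cryptogr.} 73 (2014), 1--25.

\bibitem{McL} J. McLaughlin, Some subgroups of $SL_n(F_2)$, \emph{Illinois J. Math.} 13 (1969), 108--115.

\bibitem{NP} M. Neunh\"offer and C. E. Praeger, Sporadic neighbour-transitive codes in Johnson graphs, \emph{Des. Codes Cryptogr.} 72 (2014), 141--152.

\bibitem{Taylor} D. E. Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, 1992.

\end{thebibliography}

\end{document}
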